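# Quantitative homogenization in a balanced random environment by contraction of resolvent averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Peterson and Tran obtained an algebraic rate in the ergodic theorem for the environment seen from a random walk in a uniformly elliptic, balanced, finite-range dependent environment. We give a short proof, with the same stochastic integrability. We show that the resolvent average of a local function lies, up to a small error, in a deterministic interval that shrinks by a fixed factor at each scale. No subadditive quantity, convex geometry or Harnack inequality is used. The rates for the quenched central limit theorem and for the Dirichlet problems follow.

## 1. Introduction

An *environment* is a field $\omega=(\omega(x))_{x\in\mathbb Z^d}$ of positive-definite diagonal matrices. Its law is $\mathbb P$, with expectation $\mathbb E$, and its shifts are $\theta_x\omega=\omega(x+\cdot)$. Put
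$$\nabla_i^2u(x)=u(x+e_i)+u(x-e_i)-2u(x),\qquad \nabla^2=\operatorname{diag}[\nabla^2_1,\dots,\nabla_d^2].$$
Let $\mathbb B_R$ be the open Euclidean ball of radius $R$ about the origin, $B_R=\mathbb B_R\cap\mathbb Z^d$, and $\partial B_R$ the outer vertex boundary of $B_R$. For a function $\psi$ of the environment we abbreviate $\psi(x)=\psi(\theta_x\omega)$.

The elliptic Dirichlet problem and its effective equation are
$$\tfrac12\operatorname{tr}(\omega\nabla^2u)(x)=R^{-2}f(\tfrac xR)\psi(x)\ \text{ in }B_R,\qquad u(x)=g(\tfrac x{|x|})\ \text{ on }\partial B_R,\tag{1.1}$$
$$\tfrac12\operatorname{tr}(\bar aD^2\bar u)=f\bar\zeta\ \text{ in }\mathbb B_1,\qquad \bar u=g\ \text{ on }\partial\mathbb B_1.\tag{1.2}$$
For the parabolic problem let $K_R=B_R\times([0,R^2)\cap\mathbb Z)$ and $\mathbb K_1=\mathbb B_1\times[0,1)$. The symbol $\partial^p$ denotes the lateral boundary together with the top, which lies at time $\lceil R^2\rceil$ and $1$, respectively. The equations are
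$$\begin{cases}\tfrac12\operatorname{tr}(\omega\nabla^2u(x,n+1))+u(x,n+1)-u(x,n)=R^{-2}f(\tfrac xR,\tfrac n{R^2})\psi(x)&\text{in }K_R,\\ u(x,n)=g\big(\tfrac{x}{|x|\vee\sqrt n},\tfrac n{|x|^2\vee n}\big)&\text{on }\partial^pK_R,\end{cases}\tag{1.3}$$
$$\tfrac12\operatorname{tr}(\bar aD^2\bar u)+\bar b\,\partial_t\bar u=f\bar\zeta\ \text{ in }\mathbb K_1,\qquad \bar u=g\ \text{ on }\partial^p\mathbb K_1.\tag{1.4}$$

Set $a(x)=\omega(x)/\operatorname{tr}\omega(x)$. The walk $(X_n)$ steps from $x$ to each of $x\pm e_i$ with probability $a_i(x)/2$. It is a martingale with generator $L=\frac12\sum_ia_i\nabla_i^2$. We write $P^x_\omega,E_\omega^x$ for its law and expectation when it starts at $x$, and drop $x$ when $x=0$. The environment seen from the particle is the Markov chain $\bar\omega^i=\theta_{X_i}\omega$.

The assumptions are those of [GPT]. Here $\Delta$ is a positive integer.

* **(A1)** $\mathbb P$ is shift invariant, and the restrictions of $\omega$ to two sets at $\ell^1$-distance at least $\Delta$ are independent.
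* **(A2)** Almost surely $a_i(x)\ge2\kappa>0$ for all $i,x$.
* **(A3)** $\psi$ is a measurable function of $(\omega(x))_{x\in B_\Delta}$.

Constants $c,C$ depend only on $(d,\kappa,\Delta)$. A subscript $p$ or $q$ indicates additional dependence on that exponent.

**Theorem 1.1** (Lawler [La]). *Under (A1) and (A2), the chain $(\bar\omega^i)$ has an ergodic invariant probability measure $\mathbb Q$ equivalent to $\mathbb P$.*

This result serves only to name the limits. In particular, with $\zeta=\psi/\operatorname{tr}\omega(0)$, the effective coefficients are
$$\bar a=E_{\mathbb Q}[a(0)],\qquad \bar b=E_{\mathbb Q}[1/\operatorname{tr}\omega(0)],\qquad \bar\zeta=E_{\mathbb Q}\zeta.$$

### 1.1 Main results

The main theorem is [GPT, Theorem 1.2].

**Theorem 1.2.** *Assume (A1)–(A3), with $\psi$ bounded. For each $p\in(0,d)$ there is $\alpha=\alpha(d,\kappa,\Delta,p)>0$ such that, for all $n\ge1$,*
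$$\mathbb P\Big(\sup_T\Big|\frac1nE_\omega\sum_{i<T\wedge n}\big(\psi(\bar\omega^i)-E_{\mathbb Q}\psi\big)\Big|>C\|\psi\|_\infty n^{-\alpha}\Big)\le C_p\,e^{-n^{p/2}},$$
*where $T$ ranges over all stopping times of the walk.*

The other results of [GPT] are consequences of it. Let $\Phi$ be the standard normal distribution function.

**Theorem 1.3.** *Assume (A1), (A2). For each $p\in(0,d)$ there is $\gamma=\gamma(d,\kappa,\Delta,p)>0$ such that, with $\mathbb P$-probability at least $1-C_pe^{-n^{p/2}}$,*
$$\sup_{|\xi|=1}\ \sup_{s\in\mathbb R}\Big|P_\omega\Big(X_n\cdot\xi\le s\sqrt{n\,\xi^T\bar a\xi}\Big)-\Phi(s)\Big|\le Cn^{-\gamma}.$$

**Theorem 1.4.** *Assume (A1)–(A3), and that $\Lambda:=\|f\|_{C^{0,1}}\|\zeta\|_\infty+\|g\|_{C^{0,1}}<\infty$. For each $q\in(0,d)$ there are $\beta=\beta(d,\kappa,\Delta,q)>0$ and a random variable $\mathscr X$ with $\mathbb E\exp(\mathscr X^d)\le C_q$ such that the solutions of (1.1) and (1.2) satisfy*
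$$\max_{x\in B_R}|u(x)-\bar u(\tfrac xR)|\le C\Lambda(1+\mathscr XR^{-q/d})R^{-\beta}\qquad\text{for all }R\ge1.$$
*The left side exceeds $C\Lambda R^{-\beta}$ with probability at most $C_qe^{-R^q}$.*

**Theorem 1.5.** *Assume (A1), (A3), $\Lambda<\infty$, and that almost surely $\omega(0)\ge\kappa I$ and $\operatorname{tr}\omega(0)\le1$. For each $q\in(0,d)$ there are $\beta=\beta(d,\kappa,\Delta,q)>0$ and a random variable $\mathscr Y$ with $\mathbb E\exp(\mathscr Y^{d+1})\le C_q$ such that the solutions of (1.3) and (1.4) satisfy*
$$\max_{K_R}|u(x,n)-\bar u(\tfrac xR,\tfrac n{R^2})|\le C\Lambda(1+\mathscr YR^{-q/(d+1)})R^{-\beta}\qquad\text{for all }R\ge1.$$
*The left side exceeds $C\Lambda R^{-\beta}$ with probability at most $C_qe^{-R^q}$.*

The condition $\operatorname{tr}\omega\le1$ is absent from [GPT, Theorem 1.6]. It is the stability condition for the explicit scheme (1.3), and Remark 4.2 shows that the statement is false without it.

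Algebraic rates in non-divergence form were first obtained by Yurinskii [Y], for linear equations in dimensions $d\ge5$. Caffarelli and Souganidis [CS] proved a subalgebraic rate for fully nonlinear equations. Armstrong and Smart [AS] reached an algebraic rate in all dimensions by studying a subadditive Monge–Ampère quantity, and [GPT] adapted and shortened their argument on the lattice. That argument selects a scale at which the quantity stabilizes, and then analyzes the geometry of its near-maximizers with the help of the Harnack inequality. The finer estimates of [AL, AFL, GT] take the resulting rate as an input. The recent work of Huang and Ma [HM] on degenerate equations also follows the scheme of [AS].

Our argument is different, and it uses linearity. Let $G_R=(1-R^2L)^{-1}$ and $u_R=G_R\psi$. For $R\gg r$, the function $u_R$ is nearly the average $G_Ru_r$. Suppose that $u_r$ lies essentially in an interval $I$. The mean of $u_r$ is on one side of the midpoint of $I$, say below it. By the law of large numbers, $u_r$ then stays away from the top of $I$ on a set of positive density. The kernel of $G_R$ gives every such set a definite mass, so $u_R$ misses a fixed top portion of $I$. The overshoot of $u_r$ beyond $I$ is averaged as well. Its average is nearly deterministic, so it can be absorbed into the endpoints of the new interval. Tracking the length and the overshoot together gives a geometric decay with a fixed ratio of scales.

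Several ingredients have earlier sources.

* The resolvent average is the approximate corrector, as used in [PV, Y, AL].
* Lemma 2.2 is a version of the discrete ABP estimate [La, KT]. We prove it by sliding paraboloids, as in [Ca, Sa].
* Lemma 2.3 is a lattice version of an estimate of Fabes and Stroock [FS], proved by the covering argument of Krylov and Safonov [KS]. Its use for gaining a fixed factor in homogenization goes back to [CS].
* Shrinking an interval from one of its two ends imitates the classical proofs of oscillation decay, as in [KS].
* Improving the probability bound by averaging from an intermediate scale is an idea of [AS], also used in [GPT]. The blocking in Lemma 3.1 is related to an argument that [GPT] attributes to Berger.

What we believe to be new is the contraction in Proposition 2.4, which replaces the subadditive machinery. The two kernel estimates are proved in full.

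Section 2 establishes a rate for $u_R$. Section 3.1 completes the proof of Theorem 1.2, and the remainder of the paper derives Theorems 1.3–1.5 from it.

## 2. Quantification of the resolvent averages

In Sections 2 and 3 we use only the following facts:

* $a(x)$ is a function of $\omega(x)$, with $a_i\ge2\kappa$ and $\sum_ia_i\le1$. The walk stays put with the remaining probability.
* $\mathbb Q\ll\mathbb P$ is invariant for $(\bar\omega^i)$.

The extra generality is needed only in Section 4.2. We write $\|\cdot\|$ for the norm of $L^{2d}(\mathbb P)$. The goal of this section is the following.

**Proposition 2.1.** *Assume (A1)–(A3), with $\psi$ bounded. There is $\beta_0=\beta_0(d,\kappa,\Delta)\in(0,1/d]$ such that $u_R=G_R\psi$ satisfies*
$$\|u_R(0)-E_{\mathbb Q}\psi\|\le C\|\psi\|_\infty R^{-\beta_0}\qquad\text{for all integers }R\ge1.$$

### 2.1 The resolvent

For an integer $R\ge1$, let $N$ be independent of the walk, with $P(N\ge n)=\lambda^n$ and $\lambda=R^2/(1+R^2)$. On bounded functions,
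$$G_Rf(x):=(1-R^2L)^{-1}f(x)=E_\omega^xf(X_N).$$
Thus $G_R$ preserves positivity and constants. The resolvent identity reads
$$G_R=sG_r+(1-s)G_RG_r,\qquad s=r^2/R^2,\quad r\le R.\tag{2.1}$$
Since $N$ is memoryless, every stopping time $\sigma$ satisfies
$$E_\omega^x[f(X_N);\sigma\le N]=E^x_\omega[G_Rf(X_\sigma);\sigma\le N].\tag{2.2}$$
Because $\cosh(1/R)\le1/\lambda$, each process $\lambda^n\exp(\pm X_n\cdot e_i/R)$ is a supermartingale. Optional stopping gives
$$P_\omega^x\Big(\max_{n\le N}|X_n-x|_\infty\ge tR\Big)\le2de^{-t}.\tag{2.3}$$

A *cube of side $R$* is a lattice translate of $\square_R=\{0,\dots,R-1\}^d$. For a cube $\square$, let $\langle f\rangle_\square$ be the average of $f$ over $\square$, and put $[f]_\square=\langle|f|^d\rangle_\square^{1/d}$. Let $\pi$ be the probability on $\mathbb Z^d$ with $\pi_z$ proportional to $e^{-|z|_\infty}$.

### 2.2 Upper bound for the resolvent

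**Lemma 2.2.** *If $f\ge0$ vanishes outside a cube $\square$ of side $R$, then $\sup G_Rf\le C[f]_\square$. There is $C_*\ge1$ such that every bounded $f$ satisfies*
$$\max_{\square_R}G_R|f|\le C_*\sum_{z\in\mathbb Z^d}\pi_z[f]_{Rz+\square_R}.\tag{2.4}$$

*Proof.* Let $u=G_Rf$ with $f\not\equiv0$. By (2.3), $u$ vanishes at infinity, so it attains its maximum $H>0$ at some $x_0$. Put $b=H/(4R^2)$.

For $y\in\mathbb R^d$ with $|y-x_0|\le R$, let $x$ maximize $u-b|\cdot-y|^2$ over $\mathbb Z^d$. Comparison with $x_0$ gives $u(x)\ge3H/4$. Comparison with $x\pm e_i$ gives
$$u(x+e_i)-u(x)-b\ \le\ 2b(x_i-y_i)\ \le\ u(x)-u(x-e_i)+b.$$
This confines $2by_i$ to an interval of length $l_i=2b-\nabla_i^2u(x)\ge0$. Moreover,
$$\kappa l_i\le\tfrac12\sum_ja_j(x)l_j\le b-Lu(x)=b+\frac{f(x)-u(x)}{R^2}\le\frac{f(x)}{R^2}.$$
So the points $y$ leading to a given $x$ lie in a box with sides at most $2f(x)/(\kappa H)$. These boxes cover a ball of radius $R$. Hence $cR^d\le\sum_x(f(x)/H)^d$, which is the first claim.

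For (2.4), split $|f|$ over the cubes $Rz+\square_R$. For each piece apply (2.2) at the hitting time of its cube, followed by the first claim. By (2.3), a walk started in $\square_R$ hits that cube by time $N$ with probability at most $2de^{1-|z|_\infty}$. ∎

Let $F$ be a bounded stationary field and $t\ge0$ a constant. By (2.4) and Minkowski's inequality,
$$\Big\|\max_{\square_R}\big(G_R|F|-C_*t\big)_+\Big\|\le C_*\big\|([F]_{\square_R}-t)_+\big\|.\tag{2.5}$$
Taking $t=0$ and using Jensen's inequality,
$$\Big\|\max_{\square_R}G_R|F|\Big\|\le C_*\|F(0)\|.\tag{2.6}$$

### 2.3 Lower bound for the resolvent

**Lemma 2.3.** *There is $c_*\in(0,1)$ such that, whenever $R$ is a power of $2$ and $0\le f\le1$,*
$$\min_{\square_R}G_Rf\ge c_*\big(\langle f\rangle_{\square_R}-\tfrac14\big).$$

*Proof.* If $\langle f\rangle_{\square_R}>\frac14$, then $f\ge\frac18$ on at least one eighth of $\square_R$. It therefore suffices to show that $G_R\mathbf 1_A\ge c$ on $\square_R$ whenever $A\subset\square_R$ and $\#A\ge R^d/8$.

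**Step 1.** Let $\square$ be a dyadic cube of side $r$, and $\hat\square$ its parent. We claim that $G_r\mathbf 1_\square\ge2c_0$ on $\hat\square$, for some $c_0=c_0(d,\kappa)\in(0,1)$.

Put $k=8/\kappa$. If $r^2<k$, the claim follows from ellipticity by prescribing a path of bounded length. Otherwise let $z$ be the center of $\square$ and $h(x)=\exp(-k|x-z|^2/r^2)$. Since $e^{-\tau}\cosh s-1\ge-\tau+s^2/6$ for $0\le\tau\le1$,
$$\frac{r^2Lh}{h}(x)=r^2\sum_ia_i(x)\Big(e^{-k/r^2}\cosh\frac{2k(x_i-z_i)}{r^2}-1\Big)\ge-k+\kappa k^2\frac{|x-z|^2}{r^2}.$$
Outside $\square$ we have $|x-z|\ge r/2$, so the right side is at least $1$ there. Thus $h-r^2Lh\le(1+k)\mathbf 1_\square$, and so $h\le(1+k)G_r\mathbf 1_\square$. As $h\ge e^{-4dk}$ on $\hat\square$, the claim follows.

**Step 2.** Call $\square$ *full* for $A$ if $\#(\square\setminus A)\le\eta\,\#\square$. By Lemma 2.2 we can fix $\eta=\eta(d,\kappa)\in(0,1)$ so that $G_r\mathbf 1_{\square\setminus A}\le c_0$ for full cubes. Step 1 then gives
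$$G_r\mathbf 1_{A\cap\square}\ge c_0\mathbf 1_{\hat\square}\qquad\text{for every full cube $\square$ of side }r.\tag{2.7}$$

If $\square_R$ is full, we are done. Otherwise, consider the maximal full dyadic subcubes of $\square_R$. They are disjoint, and they cover $A$ because the singletons of $A$ are full. Let $A'\subset\square_R$ be the union of their parents. No such parent is full, and dyadic cubes are nested or disjoint. Therefore
$$\#A\le(1-\eta)\,\#A'.$$
For $r\le R/2$, (2.1) gives $G_RG_r\le\frac43G_R$ on nonnegative functions. Applying $G_R$ to (2.7) and summing over the maximal cubes, we get
$$G_R\mathbf 1_A\ge\tfrac34c_0\,G_R\mathbf 1_{A'}.$$
Now repeat with $A'$ in place of $A$. The density starts at $\frac18$ or more and is multiplied by at least $(1-\eta)^{-1}$ each time. Hence $\square_R$ becomes full after a number of rounds bounded in terms of $\eta$. ∎

### 2.4 Contraction of the range

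We first localize $u_r$. For an integer $M\ge1$, let $\sigma$ be the first time that $|X_n-X_0|_\infty=Mr$. With $N$ the geometric time of $G_r$, set
$$u_{r,M}(x)=E_\omega^x[\psi(X_N);N<\sigma].$$
By (2.2) and (2.3),
$$|u_r(x)-u_{r,M}(x)|\le2de^{-M}\max_{|y-x|_\infty\le Mr}|u_r(y)|.\tag{2.8}$$
The field $u_{r,M}$ is stationary. By (A1) and (A3), its values at points with mutual $\ell^\infty$-distances at least $2Mr+3\Delta$ are independent. Consequently, if $Z(x)$ is a fixed bounded function of $u_{r,M}(x)$ and $R=M^2r$, then
$$\operatorname{Var}\langle Z\rangle_{\square_R}\le CM^{-d}\,\mathbb E[Z(0)^2].\tag{2.9}$$

For a deterministic compact interval $I$, define
$$\mathcal E_r(I)=\Big\|\max_{\square_r}\operatorname{dist}(u_r,I)\Big\|,\qquad \mathcal D_r(I)=\tfrac12|I|+2C_*\mathcal E_r(I).$$

**Proposition 2.4.** *There is a power of two $K=K(d,\kappa,\Delta)\ge2$ with the following property. For every power of two $r$ and every compact interval $I$, there is a compact interval $J$ with*
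$$\mathcal D_{Kr}(J)\le(1-c_*/8)\,\mathcal D_r(I).$$

*Proof.* Let $M\ge2$ be a power of two, to be chosen last, and put $K=M^2$ and $R=Kr$. Subtracting a constant from $\psi$, we may assume that $I=[-w,w]$. Write
$$\mathcal E=\mathcal E_r(I),\qquad\varepsilon=M^{-1/2}(w+\mathcal E).$$
Below, $O(\varepsilon)$ denotes a random function whose maximum modulus over $\square_R$ has norm at most $C\varepsilon$, with $C$ independent of $M$.

Let $v(x)$ be the point of $I$ nearest to $u_{r,M}(x)$. Decompose
$$u_r=v+h+\delta,\qquad h=u_{r,M}-v,\qquad\delta=u_r-u_{r,M}.$$
Replacing $\psi$ by $-\psi$ if necessary, we may assume that $\mathbb Ev(0)\le0$.

**Step 1. Negligible terms.** A cube $\square$ of side $jr$ consists of $j^d$ cubes of side $r$. Bounding a maximum of $2d$-th powers by their sum, we get
$$\Big\|\max_\square|u_r|\Big\|\le w+j^{1/2}\mathcal E.\tag{2.10}$$
With $j=2M+1$, (2.8) yields $\|\delta(0)\|\le C\varepsilon$. So $G_R\delta=O(\varepsilon)$ by (2.6). Next, (2.1), (2.6) and (2.10) with $j=M^2$ give
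$$u_R-G_Ru_r=M^{-4}(u_r-G_Ru_r)=O(\varepsilon).$$
Thus
$$u_R=G_Rv+G_Rh+O(\varepsilon).\tag{2.11}$$

**Step 2. The overshoot becomes deterministic.** Since $|h|\le\operatorname{dist}(u_r,I)+|\delta|$,
$$t:=(\mathbb E|h(0)|^d)^{1/d}\le\|h(0)\|\le\mathcal E+C\varepsilon.$$
We have $([h]_{\square_R}-t)_+^{2d}\le(\langle|h|^d\rangle_{\square_R}-t^d)^2$. So (2.9) with $Z=|h|^d$ gives
$$\big\|([h]_{\square_R}-t)_+\big\|\le CM^{-1/2}\|h(0)\|\le C\varepsilon.$$
By (2.5),
$$|G_Rh|\le C_*\mathcal E+O(\varepsilon).\tag{2.12}$$

**Step 3. The interval shrinks.** Since $|v|\le w$, (2.9) gives
$$\|\langle v\rangle_{\square_R}-\mathbb Ev(0)\|^{2d}\le(2w)^{2d-2}\operatorname{Var}\langle v\rangle_{\square_R}\le CM^{-d}w^{2d}.$$
As $\mathbb Ev(0)\le0$, it follows that $\langle v\rangle_{\square_R}\le O(\varepsilon)$. Lemma 2.3 applied to $(w-v)/(2w)$ shows that
$$w-G_Rv\ge c_*\big(\tfrac w2-\langle v\rangle_{\square_R}\big)\quad\text{on }\square_R,$$
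which is trivially true if $w=0$. Therefore
$$-w\le G_Rv\le(1-c_*/2)w+O(\varepsilon).\tag{2.13}$$

**Step 4. Conclusion.** Put $J=[-w-C_*\mathcal E,\ (1-c_*/2)w+C_*\mathcal E]$. By (2.11)–(2.13), $\mathcal E_R(J)\le C\varepsilon$. Hence
$$\mathcal D_R(J)\le(1-c_*/4)w+C_*\mathcal E+CM^{-1/2}(w+\mathcal E).$$
Fix $M$ so large that $CM^{-1/2}\le c_*/8$. Since $c_*<1\le C_*$, the right side is at most $(1-c_*/8)(w+2C_*\mathcal E)$. ∎

*Proof of Proposition 2.1.* Assume $\|\psi\|_\infty\le1$, so that $\mathcal D_1([-1,1])=1$. Let $\rho=1-c_*/8$. Iterating Proposition 2.4 gives intervals whose midpoints $m_k$ satisfy $\|u_{K^k}(0)-m_k\|\le\rho^k$. By (2.1) and (2.6),
$$\|u_R(0)-m_k\|\le C_*\rho^k\qquad\text{for every integer }R\ge K^k.$$
In particular $|m_j-m_k|\le2C_*\rho^k$ for $j\ge k$, so $m_k$ has a limit $m$. Taking the largest $k$ with $K^k\le R$ gives $\|u_R(0)-m\|\le CR^{-\beta_0}$.

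Since $\mathbb Q\ll\mathbb P$, we also have $u_R(0)\to m$ in $\mathbb Q$-probability. Invariance gives $E_{\mathbb Q}u_R(0)=E_{\mathbb Q}\psi$ for every $R$. By bounded convergence, $m=E_{\mathbb Q}\psi$. ∎

## 3. Proofs of the results for the random walk

### 3.1 Proof of Theorem 1.2

We may assume that $E_{\mathbb Q}\psi=0$ and $\|\psi\|_\infty\le1$. After enlarging $C_p$, we may also assume that $n$ is large in terms of $(d,\kappa,\Delta,p)$. Put
$$R=\lceil\sqrt n\,\rceil,\qquad\gamma=\frac{d-p}{4d+4},\qquad r=\lceil R^\gamma\rceil.$$
We have $\psi=u_r-r^2Lu_r$ and $|u_r|\le1$. By Dynkin's formula, every stopping time $T$ satisfies
$$\Big|E_\omega\sum_{i<T\wedge n}\psi(X_i)\Big|\le2r^2+\sum_{i<R^2}E_\omega|u_r(X_i)|\le2r^2+CR^2\,G_R|u_r|(0).\tag{3.1}$$
The last step holds because the geometric time of $G_R$ takes each value $i<R^2$ with probability at least $cR^{-2}$.

Let $Z=|u_{r,r}|^d\in[0,1]$. By (2.8), $|u_r-u_{r,r}|\le2de^{-r}$. Proposition 2.1 therefore gives $\mathbb EZ(0)\le Cr^{-\beta_0d}$.

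Split a cube of side $R$ into residue classes modulo $\ell=2r^2+3\Delta$. As $n$ is large, each class has at least $(R/2\ell)^d$ points, and the values of $Z$ on it are independent. Hoeffding's inequality [H] states that the average of $m$ independent $[0,1]$-valued variables exceeds its mean by $t$ with probability at most $e^{-2mt^2}$. So the average of $Z$ over a class exceeds $\mathbb EZ(0)+1/r$ with probability at most
$$\exp\big(-2r^{-2}(R/2\ell)^d\big)\le\exp\big(-cR^{d-(2d+2)\gamma}\big)=\exp\big(-cR^{(d+p)/2}\big).$$

Take a union bound over the classes of all cubes $Rz+\square_R$ with $|z|_\infty\le R$. There are at most $CR^{2d}$ such classes. Outside an event of probability $C_pe^{-R^p}$, all these cubes satisfy $[u_r]_{Rz+\square_R}\le Cr^{-\beta_0}$. Then (2.4) gives
$$G_R|u_r|(0)\le Cr^{-\beta_0}+C_*\sum_{|z|_\infty>R}\pi_z\le CR^{-\beta_0\gamma}.$$
Since $r^2\le4R^{1/2}$, (3.1) proves the theorem with $\alpha=\beta_0\gamma/2$. ∎

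### 3.2 Slowly varying weights

The next lemma puts Theorem 1.2 in the form used for the remaining results. Let $\bar L=\partial_t+\frac12\operatorname{tr}(E_{\mathbb Q}[a(0)]D^2)$.

**Lemma 3.1.** *Let $p\in(0,d)$, and let $\psi$ be bounded and satisfy (A3). There are $\delta=\delta(d,\kappa,\Delta,p)\in(0,1)$ and a random $\mathscr R\ge1$ with $\mathbb P(\mathscr R>t)\le C_pe^{-t^p}$ such that the following holds for all real $R\ge\mathscr R$.*

*Let $x\in\mathbb Z^d$ and $t_0\in\mathbb R$, and put $Y_i=(X_i/R,\ t_0+i/R^2)$. Let $T$ be a stopping time with $E_\omega^xT\le4R^2$ and $|X_i|\le R^2$ for $i<T$. Let $D\subset\mathbb R^{d+1}$ be a convex set that almost surely contains $Y_0,\dots,Y_T$.*

*(a) If $F$ is bounded by $1$ and $1$-Lipschitz on $D$, then*
$$\Big|R^{-2}E_\omega^x\sum_{i<T}F(Y_i)\big(\psi(X_i)-E_{\mathbb Q}\psi\big)\Big|\le C\|\psi\|_\infty R^{-\delta}.$$

*(b) If $\varphi$ and its derivatives up to order three are bounded by $1$ on $D$, then*
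$$\Big|E_\omega^x\varphi(Y_T)-\varphi(Y_0)-R^{-2}E_\omega^x\sum_{i<T}\bar L\varphi(Y_i)\Big|\le CR^{-\delta}.$$

*Proof.* Choose $p'\in(p,d)$ and $\mu\in(\frac12,1)$ with $\mu p'>p$. Call $n$ *good* if the estimate of Theorem 1.2, with exponent $\alpha=\alpha(p')$, holds for each of $\psi,a_1(0),\dots,a_d(0)$ and for every starting point $y$ with $|y|\le n^2$. By stationarity, $n$ is bad with probability at most $C_pn^{2d}e^{-n^{p'/2}}$.

Let $\mathscr R^{2\mu}$ be one plus the largest bad $n$, and let $\mathscr R=1$ if there is none. Then $\mathscr R$ has the stated tail. For $R\ge\mathscr R$, the integer $n=\lceil R^{2\mu}\rceil$ is good and $n^2\ge R^2$.

(a) Let $\|\psi\|_\infty\le1$. Cut the sum into the blocks $kn\le i<(k+1)n$, and condition on the path up to time $kn$ on the event $\{T>kn\}$. Replacing $F(Y_i)$ by $F(Y_{kn})$ throughout the block costs at most $Cn(\sqrt n/R+n/R^2)$ in expectation. After the replacement, the block has conditional expectation of modulus at most $Cn^{1-\alpha}$, because $n$ is good. Finally,
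$$\sum_kP_\omega^x(T>kn)\le1+E_\omega^xT/n\le CR^2/n.$$
This proves (a) with $\delta=\min(2\mu\alpha,1-\mu)$. The same proof applies with $a_j(0)$ in place of $\psi$.

(b) On $\{i<T\}$, Taylor's formula shows that the conditional mean of $\varphi(Y_{i+1})-\varphi(Y_i)$ is
$$R^{-2}\Big(\partial_t\varphi+\tfrac12\sum_ja_j(X_i)\partial_j^2\varphi\Big)(Y_i)+O(R^{-3}).$$
Sum over $i<T$, and apply (a) to each $a_j(0)$ with $F=c\,\partial_j^2\varphi$. ∎

### 3.3 The Berry–Esseen bound: proof of Theorem 1.3

Suppose that $R=\sqrt n\ge\mathscr R$, which fails with probability at most $C_pe^{-n^{p/2}}$. Fix a unit vector $\xi$, and put $\sigma^2=\xi^T\bar a\xi\in[2\kappa,1]$ and $\eta=R^{-\delta/7}$. For $s\in\mathbb R$, choose a smooth $h$ with
$$\mathbf 1_{(-\infty,s]}\le h\le\mathbf 1_{(-\infty,s+\eta]},\qquad|h^{(j)}|\le C\eta^{-j}\quad(j\le6).$$
Let $W$ be a standard Brownian motion and $\varphi(x,t)=Eh(\xi\cdot x+\sigma W_{1-t})$. On $D=\mathbb R^d\times[0,1]$ we have $\bar L\varphi=0$, and the derivatives of $\varphi$ up to order three are bounded by $C\eta^{-6}$. Lemma 3.1(b) with $T=n$ gives
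$$\big|E_\omega h(\xi\cdot X_n/\sqrt n)-Eh(\sigma W_1)\big|\le C\eta^{-6}R^{-\delta}=C\eta.$$
Since $\sigma W_1$ has a bounded density, the two distribution functions differ by at most $C\eta=Cn^{-\delta/14}$. ∎

## 4. Rates for the Dirichlet problems

We first smooth the effective solution. In the elliptic case the time variable is ignored throughout the next lemma.

**Lemma 4.1.** *Let $\bar L\bar u=F$ in $\mathbb K_1$ and $\bar u=g$ on $\partial^p\mathbb K_1$, where $F$ and $g$ have $C^{0,1}$ norms at most $1$. For $\eta\in(0,\frac18]$ there is a smooth $\varphi$ on $D=\bar{\mathbb B}_{1+\eta}\times[0,1+\eta]$ such that:*

1. *its derivatives up to order three are bounded by $C\eta^{-3}$;*
2. *$|\bar L\varphi-F|\le C\eta$ on $\mathbb K_1$;*
3. *$|\varphi(z)-\bar u(z')|\le C(\eta+|z-z'|)^{1/2}$ for $z\in D$ and $z'\in\bar{\mathbb K}_1$.*

*Proof.* Represent $\bar u$ by the diffusion with generator $\bar L$. This shows that $|\bar u|\le C$. Start two copies from points at distance $\rho$, with the same increments. When the first one exits, the other is within $\rho$ of $\partial^p\mathbb K_1$. By optional stopping with $|x|^2$ or $t$, its remaining lifetime has mean at most $C\rho$. Its further displacement thus has mean at most $C\rho^{1/2}$. So $\bar u$ is $\frac12$-Hölder continuous with constant $C$.

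Now fix a smooth probability density $\chi$ supported in $\mathbb B_1\times(0,1)$. Put $\nu=1-4\eta$ and
$$\varphi(x,t)=\int\bar u(\nu x+\eta y,\ \nu^2t+\eta s)\,\chi(y,s)\,dy\,ds.$$
For $(x,t)\in D$, the argument of $\bar u$ lies in the interior of $\mathbb K_1$. Property 1 follows by differentiating $\chi$. Property 2 holds because $\bar L\varphi$ is $\nu^2$ times the same average of $F$. Property 3 follows from the Hölder bound. ∎

### 4.1 The elliptic problem: proof of Theorem 1.4

By linearity we may assume that $\|f\|_{C^{0,1}}$, $\|\zeta\|_\infty$ and $\|g\|_{C^{0,1}}$ are at most $1$. Extend $f$ to the whole space with the same bounds. Let $T$ be the exit time from $B_R$. Since $|X_i|^2-i$ is a martingale, $E_\omega^xT\le(R+1)^2\le4R^2$. Equation (1.1) reads $Lu=R^{-2}f(\cdot/R)\zeta$, so
$$u(x)=E_\omega^xg(Y')-R^{-2}E_\omega^x\sum_{i<T}f(Y_i)\zeta(X_i).\tag{4.1}$$
Here $Y_i=X_i/R$, and $Y'=X_T/|X_T|$ is a boundary point within $C/R$ of $Y_T$. In particular $|u|\le C$.

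Take $p=(q+d)/2$, and let $\delta$ and $\mathscr R$ be given by Lemma 3.1 for the local function $\zeta$. We claim that
$$\max_{x\in B_R}|u(x)-\bar u(x/R)|\le CR^{-\delta/8}\qquad\text{for }R\ge\mathscr R.\tag{4.2}$$
Put $\eta=R^{-\delta/4}\ge1/R$. We may assume $\eta\le\frac18$, since otherwise (4.2) is trivial. Let $\varphi$ be given by Lemma 4.1 with $F=f\bar\zeta$. Then Lemma 3.1(b) yields
$$\begin{aligned}\bar u(x/R)&=\varphi(Y_0)+O(\eta^{1/2})\\&=E_\omega^x\varphi(Y_T)-R^{-2}E_\omega^x\sum_{i<T}\bar L\varphi(Y_i)+O(\eta^{1/2}+\eta^{-3}R^{-\delta})\\&=E_\omega^xg(Y')-R^{-2}E_\omega^x\sum_{i<T}f(Y_i)\bar\zeta+O(R^{-\delta/8}).\end{aligned}$$
By Lemma 3.1(a), the last line differs from (4.1) by $O(R^{-\delta/8})$. This proves (4.2).

Choose $\beta\in(0,\delta/8]$ with $q+(d+1)\beta<p$, and set $\mathscr X=\mathscr R^{q/d+\beta}$. The tail of $\mathscr R$ gives $\mathbb E\exp(\mathscr X^d)\le C_q$. For $R\ge\mathscr R$ the error is at most $CR^{-\beta}$. For $R<\mathscr R$ it is at most $C\le C\mathscr XR^{-q/d-\beta}$. Finally, $\mathbb P(\mathscr R>R)\le C_qe^{-R^q}$. ∎

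### 4.2 The parabolic problem: proof of Theorem 1.5

Use the walk with $a=\omega$, which stays put with probability $1-\operatorname{tr}\omega$. Its generator is $\operatorname{tr}\omega$ times the original one. Hence
$$\hat{\mathbb Q}(d\omega)=\frac{\mathbb Q(d\omega)}{\bar b\operatorname{tr}\omega(0)}$$
is invariant for its environment process. Sections 2 and 3 apply to this walk, with $\hat{\mathbb Q}$ and $\kappa/2$ in place of $\mathbb Q$ and $\kappa$. We have $E_{\hat{\mathbb Q}}\omega(0)=\bar a/\bar b$ and $E_{\hat{\mathbb Q}}\psi=\bar\zeta/\bar b$. So (1.4) becomes $\bar L\bar u=fE_{\hat{\mathbb Q}}\psi$. Note also that $\|\psi\|_\infty\le\|\zeta\|_\infty$.

The left side of (1.3) equals $E_\omega^xu(X_1,n+1)-u(x,n)$. Let $T\le\lceil R^2\rceil$ be the exit time of $(X_i,n+i)$ from $K_R$, and let $Y_i=(X_i/R,(n+i)/R^2)$. Then (4.1) holds for $u(x,n)$, with $\psi$ in place of $\zeta$. The point $Y'\in\partial^p\mathbb K_1$ is now the one prescribed in (1.3), and it again lies within $C/R$ of $Y_T$.

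The proof of (4.2) therefore applies unchanged, with $t_0=n/R^2$. We conclude as before, taking $\mathscr Y=\mathscr R^{q/(d+1)+\beta}$. ∎

**Remark 4.2.** The condition $\operatorname{tr}\omega\le1$ cannot simply be dropped. Take $d=1$, $\omega\equiv2$, $f\equiv\psi\equiv1$, $g\equiv0$, and $R$ an integer. Then (1.3) reads
$$u(\cdot,n)=(1+\nabla^2)u(\cdot,n+1)-R^{-2}.$$
The function $\phi(x)=(-1)^x\cos(\pi x/2R)$ is a Dirichlet eigenvector of the symmetric operator $1+\nabla^2$, with eigenvalue $-1-2\cos(\pi/2R)$. Also $|\sum_{B_R}\phi|=\tan(\pi/4R)$. Hence $|\sum_x u(x,0)\phi(x)|$ grows exponentially in $R^2$, whereas $\bar u$ is bounded.

The space-time chain used in the parabolic proof of [GPT] corresponds to (1.3) with $\omega$ replaced by $\omega/(1+\operatorname{tr}\omega)$. Theorem 1.5 covers that equation whenever $\kappa I\le\omega\le\kappa^{-1}I$.

## References

[AFL] S. Armstrong, B. Fehrman, J. Lin. Green function and invariant measure estimates for nondivergence form elliptic homogenization. arXiv:2211.13279.

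[AL] S. Armstrong, J. Lin. Optimal quantitative estimates in stochastic homogenization for elliptic equations in nondivergence form. *Arch. Ration. Mech. Anal.* 225 (2017).

[AS] S. Armstrong, C. Smart. Quantitative stochastic homogenization of elliptic equations in nondivergence form. *Arch. Ration. Mech. Anal.* 214 (2014). Corrected version: arXiv:1306.5340v5.

[Ca] X. Cabré. Nondivergent elliptic equations on manifolds with nonnegative curvature. *Comm. Pure Appl. Math.* 50 (1997).

[CS] L. Caffarelli, P. Souganidis. Rates of convergence for the homogenization of fully nonlinear uniformly elliptic pde in random media. *Invent. Math.* 180 (2010).

[FS] E. Fabes, D. Stroock. The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations. *Duke Math. J.* 51 (1984).

[GPT] X. Guo, J. Peterson, H. V. Tran. Quantitative homogenization in a balanced random environment. *Electron. J. Probab.* 27 (2022). arXiv:1903.12151.

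[GT] X. Guo, H. V. Tran. Optimal convergence rates in stochastic homogenization in a balanced random environment. arXiv:2301.01267.

[H] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).

[HM] J. Huang, Y. Ma. Quantitative homogenization and large-scale regularity for nondivergence-form equations under a critical ellipticity moment. arXiv:2609.38849.

[KS] N. V. Krylov, M. V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. *Izv. Akad. Nauk SSSR Ser. Mat.* 44 (1980).

[KT] H.-J. Kuo, N. Trudinger. Linear elliptic difference inequalities with random coefficients. *Math. Comp.* 55 (1990).

[La] G. Lawler. Weak convergence of a random walk in a random environment. *Comm. Math. Phys.* 87 (1982).

[PV] G. Papanicolaou, S. R. S. Varadhan. Diffusions with random coefficients. In *Statistics and Probability: Essays in Honor of C. R. Rao*, North-Holland, 1982.

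[Sa] O. Savin. Small perturbation solutions for elliptic equations. *Comm. Partial Differential Equations* 32 (2007).

[Y] V. V. Yurinskii. On the error of averaging of multidimensional diffusions. *Theory Probab. Appl.* 33 (1988).
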